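# Croft's construction is optimal among planar sets with block structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keleti, Matolcsi, Oliveira and Ruzsa proved that a unit-distance-avoiding subset of $\mathbb R^n$ with block structure has upper density at most $2^{-n}-\varepsilon_n$. We find the sharp bound in the plane: it is the density $0.22936\ldots$ of Croft's 1967 construction. For large $n$ we prove the bound $2.447^{-n}$, where the base cannot be raised above $3\sqrt3/2=2.598\ldots$.

## 1. Introduction

A *block family* in $\mathbb R^n$ is a family of nonempty sets of diameter at most $1$ whose mutual distances are at least $1$. Let $m_{\rm bl}(n)$ be the supremum of the upper densities of unions of block families. Taking closures, we may assume that blocks are compact.

Let $m_1(\mathbb R^n)$ be the corresponding supremum over all measurable sets avoiding distance $1$. The density points of a union of blocks avoid distance $1$, so $m_{\rm bl}(n)\le m_1(\mathbb R^n)$.

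**Previous results.** Keleti, Matolcsi, Oliveira and Ruzsa [11, Theorems 2.1, 2.2] proved $m_{\rm bl}(n)\le 2^{-n}-\varepsilon_n$ for $n\ge2$, with an unspecified $\varepsilon_n>0$. They also proved $m_1(\mathbb R^2)\le0.258795$. Ambrus, Csiszárik, Matolcsi, Varga and Zsámboki [1] improved this to $0.2470$, which is also the best bound I know of for $m_{\rm bl}(2)$.

The best planar construction is Croft's [3]. Define $\beta$ by $\beta+\sin\beta=\pi/6$. Intersect a disc of diameter $1$ with a concentric regular hexagon of width $\cos\beta$, and place copies on a triangular lattice of spacing $1+\cos\beta$. This block family has density
$$\delta=\sqrt3\tan(\beta/2)=0.22936\ldots.$$
Ruhland [13] examined perturbations of it and found no improvement. Dúcz and Varga [6] conjecture that $m_1(\mathbb R^2)=\delta$.

In high dimensions, Davies [5] obtained $m_1(\mathbb R^n)\le(2+o(1))^{-n}$. His construction in [4] has block structure and gives $m_{\rm bl}(n)\ge\frac14(3\sqrt3/2)^{-n}$. The base $3\sqrt3/2$ was first obtained by Hoffman [9].

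**New results.** Write $|\cdot|$ for Lebesgue measure and $B$ for the unit ball.

**Theorem 1.** *We have $m_{\rm bl}(2)=\delta$. More precisely, a block family contained in a compact convex set $Q\subset\mathbb R^2$ has total area at most $\delta\,|Q+0.65B|$.*

The blocks need not be convex, connected or congruent. The density statement follows from the second statement by taking $Q$ to be a large square.

**Theorem 2.** *For all $n$, $m_{\rm bl}(n)\le(2n+2)(1+\sqrt2)^{-n}$. For all large $n$, $m_{\rm bl}(n)\le2.447^{-n}$.*

Theorem 1 proves the Dúcz–Varga conjecture for sets with block structure. I do not improve the bound $0.2470$ for arbitrary measurable sets.

The planar proof makes the blocks convex and encloses them in non-overlapping cells. Wirtinger's inequality bounds each cell's area in terms of the angles between neighbouring blocks. The resulting bound falls short for certain blocks with five, six or seven neighbours, and we repair it by slightly shifting the lines between cells. Circumscribed cells and angle counting go back to L. Fejes Tóth [7], and cancelling edge terms appear in Hales [8]. All numerical steps can be checked with a pocket calculator.

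## 2. Proof of Theorem 2

We combine the Brunn–Minkowski argument of [11] with Blichfeldt's idea [2] of allowing overlaps. Let $N(n,\theta)$ be the largest number of unit vectors in $\mathbb R^n$ with pairwise angles at least $\theta$, and put $\rho=1/(2\sin(\theta/2))$.

Points of a ball of radius $\rho$ lift to a hemisphere of radius $\rho$ in $\mathbb R^{n+1}$ without decreasing distances. So each point lies in at most $N(n+1,\theta)$ of the sets $A_i+\rho B$, where the $A_i$ are the blocks. The Brunn–Minkowski and isodiametric inequalities give $|A_i+\rho B|\ge(1+2\rho)^n|A_i|$. Hence
$$m_{\rm bl}(n)\le N(n+1,\theta)\,\bigl(1+1/\sin(\theta/2)\bigr)^{-n}.$$

Rankin's theorem $N(n,\pi/2)=2n$ [12] gives the first claim. For $0<\theta<\pi/2$, Kabatiansky and Levenshtein [10] proved
$$n^{-1}\ln N(n,\theta)\le(1+\eta)\ln(1+\eta)-\eta\ln\eta+o(1),\qquad \eta=\frac{1-\sin\theta}{2\sin\theta}.$$
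For $\theta=83^\circ$ the main term is below $0.0248$, and $1+1/\sin(\theta/2)>2.509$. Finally, $2.509\,e^{-0.0248}>2.447$. ∎

The rest of the paper proves Theorem 1. The block family in $Q$ is finite.

## 3. Making the blocks convex

**Lemma 3.** *Let $A$ be a block with $|A|>0.15$. Replace it by $K=\operatorname{conv}A$, and delete from the other blocks all points at distance less than $1$ from $K$. Then the total area does not decrease, and convex blocks remain convex or become empty.*

*Proof.* Let $Y$ be a deleted point. Every point of $K$ is within $1/\sqrt2$ of $A$, so $Y\notin K$. The point of $K$ nearest to $Y$ is not in $A$. It therefore lies inside an edge of $K$, whose endpoints belong to $A$. Let $\nu$ be the outer unit normal of this edge.

The unit circle about $Y$ cuts from the edge a chord of length $2\sin\gamma\le1$. The point $Y^*=Y-\nu$ lies at depth $d=1-\cos\gamma$ behind the chord's midpoint. The triangle $\Delta_Y$ spanned by the chord and $Y^*$ has area $d\sin\gamma$, and its interior misses $A$.

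Suppose a line through $Y^*$ has the chord on one side. We claim that the part of $K$ on that side has area at most $\frac12\tan(\gamma/2)$. Take the chord to be $[-\sin\gamma,\sin\gamma]\times\{0\}$ and $Y^*=(0,d)$. The line has slope at most $d/\sin\gamma$ in absolute value. The set $K$ lies in the upper half-plane, over an interval of length $1$ containing the chord. So the area is at most
$$d+\frac d{\sin\gamma}\Bigl(\frac12-\sin\gamma\Bigr)=\frac12\tan\frac\gamma2<0.14,$$
as claimed. In particular $Y^*\in\operatorname{int}K$, since otherwise $|K|<0.14$.

Suppose two distinct deleted points have the same image $Y^*$. They belong to different edges, so a line through $Y^*$ separates their triangles. On each side of this line, with the corresponding $\gamma$, the area of $A$ is at most
$$\tan\frac\gamma2\,\Bigl(\frac12-\sin^2\gamma\Bigr)\le0.536\,\sin\gamma\,\Bigl(\frac12-\sin^2\gamma\Bigr)\le\frac{0.536}{3\sqrt6}<0.075.$$
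This contradicts $|A|>0.15$.

Thus $Y\mapsto Y^*$ is an injection into $K$, and it is a translation on each of countably many pieces. On a line parallel to $\nu$, at most one deleted point belonging to the given edge has its image in $A$: two would give a distance less than $1$ between $A$ and another block. By Fubini's theorem, the deleted area is at most $|K\setminus A|$.

Finally, let $X$ be a convex block that loses points. Let $Y$ be a point of $X$ closest to $K$, with its edge and normal $\nu$. Then $X$ lies beyond the line of this edge. The part of $X$ within distance less than $1$ of that line is convex and misses the perpendiculars at both endpoints of the edge. It therefore lies between them and is exactly the deleted part. So $X$ is cut by a half-plane. ∎

Apply the lemma while there is a nonconvex block of area greater than $0.15$. Each step reduces the number of nonconvex blocks. Then replace each block of area at most $0.15$ by one of its points, and approximate the others from inside by strictly convex bodies.

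We may thus assume that each block $A$ is of one of two kinds:

- a strictly convex body, with *weight* $w=|A|>0.15$;
- a point, with weight $w=0.15$.

It suffices to prove $\sum w\le\delta|Q+0.65B|$.

## 4. Links, corners and shifts

### The graph

Join two blocks at distance less than $1.3$ by their shortest segment, called a *link*. A point at distance at least $1$ from both ends of a link is at distance more than $0.75$ from the link. Hence links stay that far from all other blocks. Since each point of a link is within $0.65$ of an end, links without a common block are disjoint. Links at a common block lie on outward normal rays with distinct directions. So the blocks and links form a plane graph.

The directions of the $k\ge1$ links at a block cut the circle of directions into $k$ *corners*, whose angles $\alpha$ sum to $2\pi$. Each corner belongs to one boundary walk of a face. The walk turns by $\pi-\alpha$ there, and by $\pm2\pi$ in total. A walk with $N$ corners therefore has $\sum\alpha=(N\mp2)\pi$.

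Call a walk a *triangle* if $N=3$ and $\sum\alpha=\pi$. In every other walk the mean angle is at least $\pi/2$.

The region enclosed by a triangle contains no block. Indeed, such a block could not be linked to any of the triangle's three blocks. From any of its points, each of the three links and three boundary arcs would then subtend less than $\pi/3$, so the walk could not wind around it.

Corners of triangles are called *closed*, and all other corners *open*.

### Corner parameters

For a corner of angle $\alpha$, let $T=\tan(\alpha/2)$ until this reaches $1$ (closed corners) or $\sqrt{2/5}$ (open corners). Beyond that point, continue $T$ along its tangent line, which has slope $1$ or $0.7$ respectively. Put
$$t=1/\sqrt3,\qquad x=\alpha-\pi/3,\qquad y=T-t,\qquad c=y-\tfrac23x\ge0.$$

Where $T=\tan(\alpha/2)$, we have $d^2c/dT^2=\frac83T(1+T^2)^{-2}$. This increases up to $T=t$ and then decreases. Since $c$ has a double zero at $T=t$, the ratio $c/y^2$ also increases up to $T=t$ and then decreases, with maximum $\sqrt3/4$. We use these values:

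| $T$ | $0$ | $0.155$ | $0.192$ | $1$ |
|---|---|---|---|---|
| $c/y^2$ exceeds | $0.362$ | $0.396$ | $0.403$ | $0.4119$ |

The inequality $c\le\frac{\sqrt3}4y^2$ persists for obtuse closed corners, where $dc/dy=1/3$.

A triangle is *thin* if one of its corners has $T<1/40$. Otherwise the triangle and its corners are *ordinary*.

### Shifts

Write $\|\cdot\|$ for the Euclidean norm of a vector indexed by corners. A block is *active* if it is not a point, it has links, all its corners are ordinary, and $\|y\|^2<0.178$. An active block has only acute corners, and satisfies
$$\sum y=\frac{2\pi}9(6-k)+\sum c,\qquad 0\le\sum c\le\frac{\sqrt3}4\|y\|^2<0.0771.\tag{1}$$
Since $(\sum y)^2<0.178k$, this forces $k\in\{5,6,7\}$.

Each block assigns a number $\zeta$ to each of its links.

- An inactive block assigns $0$.
- An active block assigns $1/60$ if $k=5$, and $-1/40$ if $k=7$.
- For an active block with $k=6$, let corner $j$ lie between links $j$ and $j+1$. Let $\hat y$ be the orthogonal projection of $y\in\mathbb R^6$ onto the span of $(\cos\frac{j\pi}3)_j$ and $(\sin\frac{j\pi}3)_j$. Set $\zeta_j=(\hat y_{j-1}+\hat y_j)/20$.

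At each corner, write the block's own two numbers as $\mu-d$ and $\mu+d$. In the last case, $\mu_j=3\hat y_j/40$ and $\|d\|^2=3\|\hat y\|^2/1600$.

The *shift* $z$ of a link at a block is that block's number minus the neighbour's number. The two shifts of a link are opposite. Write $z,z'$ for the shifts at the two ends of a corner. Both vanish unless the corner is ordinary. From the definitions,
$$-0.025\le\zeta\le0.0211,\qquad \mu\le0.0183,\qquad |z|\le0.0461.\tag{2}$$
Also $|z-z'|\le0.0461$, except at active blocks with $k=6$, where $|z-z'|\le0.0672$.

## 5. Cells

Put $\delta'=\delta/(1-\delta)$ and
$$q=\tfrac{\sqrt3}2\sin\beta\approx0.225412,\qquad m_0=\sin(\tfrac\pi6-\beta)\approx0.257354,$$
$$r_0=\tfrac12+m_0,\qquad \kappa=qr_0\approx0.170717.$$
Then $\delta'r_0=q$ and $\delta'r_0^2=\kappa$.

Write $h_K$ for the support function of $K$, and $u_\theta=(\cos\theta,\sin\theta)$. For each block $A$ with links, we will choose an origin-symmetric compact convex set $M$. If $A$ has an open corner, then $M=mB$ with $0\le m\le0.28$.

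Define a continuous function $v$ on the circle as follows.

- In a link direction, $v=h_M+\frac12+r_0z$.
- On a closed corner, $v$ solves $v''+v=0$.
- On an open corner, put $r=\frac12+m$ and $\varphi=\min(\alpha/2,\arctan\sqrt{2/5})$. At angular distance $\psi$ from the nearer end, set $v=r\sec\varphi\,\cos((\varphi-\psi)_+)$.

Let $b=v-h_M$. In link directions, $0.46\le b\le0.54$. On open corners, $0.5\le b\le0.65$. On a closed corner, sublinearity of $h_M$ shows that $b$ is at least the solution of $f''+f=0$ with the same end values. So on a closed corner $b\ge0.46$ and $\int b\ge0.92\tan(\alpha/2)$.

The *cell* of $A$ is
$$Z=\{X:\langle X,u_\theta\rangle\le h_A(\theta)+b(\theta)\text{ for all }\theta\}.$$
Join each $X\in Z\setminus A$ to its nearest point of $A$. Remove $X$ if the outward direction of this segment lies in a closed corner and the segment meets the opposite link of that triangle. Call the remaining set $Z'$. For a block without links, put $Z'=A+0.65B$.

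**Lemma 4.** *Up to null sets, the sets $Z'$ are disjoint and lie in $Q+0.65B$. Points are removed only at obtuse closed corners, and the area removed there is at most $0.46^2(\tau-1)^2/(2\tau)$, where $\tau=\tan(\alpha/2)$.*

*Proof.* Cells of linked blocks are separated by a line, because their two values of $b$ along the link sum to $1$.

Points of $Z'$ belonging to an open corner are within $0.65$ of $A$. Points belonging to a closed corner lie in its triangle, since a normal segment in $Z$ can leave the triangle only through the opposite link. Also, $A+0.65B$ misses every triangle not incident to $A$. This proves the containment, and disjointness for unlinked blocks.

Now consider a triangle with angle $\alpha$ at $A$ and other angles $\alpha_2,\alpha_3$. The constraints in the two link directions place $Z$ in a wedge of opening $\pi-\alpha$. If a point of the opposite link lies in this wedge, its distances $s_2,s_3$ from the ends of that link satisfy $s_i\cos\alpha_i\ge0.46$. By convexity of the secant, the wedge meets the link in a segment of length at most
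$$1.3-0.46(\sec\alpha_2+\sec\alpha_3)\le1.3-\frac{0.92}{\sin(\alpha/2)}<\frac{0.92}{\sqrt2}\Bigl(1-\frac1\tau\Bigr).$$
The last step uses $1.3<0.92\sqrt2$ and $\sqrt{1+\tau^{-2}}\ge(1+\tau^{-1})/\sqrt2$.

Thus $\tau>1$. The removed points lie in the triangle that this segment cuts from the wedge. Its area is at most $\tau/4$ times the square of its base. ∎

Define
$$\Phi(A)=(\delta|Z'|-w)/\kappa.$$
By Lemma 4, **it suffices to prove $\sum_A\Phi(A)\ge0$.** A block without links has $\Phi\ge0$, since $|Z'|\ge\max(2.3^2|A|,\,0.65^2\pi)$. We ignore such blocks from now on.

### The area of a cell

For periodic Lipschitz $f$, put $\mathcal A(f)=\frac12\int_0^{2\pi}(f^2-f'^2)$, and let $\mathcal A(f,g)$ be the associated bilinear form. We use the following standard facts [14].

- $\mathcal A(h_K)=|K|$ and $2\mathcal A(f,h_K)=\int f\,dS_K$, where $S_K$ is the surface area measure. Also $\int h_K=\operatorname{per}K$.
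- Wirtinger's inequalities: $\mathcal A(f)\le0$ if $\int f=0$, or if every closed arc of length $\pi$ contains a zero of $f$.
- Aleksandrov's lemma [14, §7.5]: $h_A+b-h_Z$ vanishes on the support of $S_Z$.

Together they give $|Z|\ge\mathcal A(h_A+b)$. Set
$$G(M)=\int_0^{2\pi}\bigl((1-\delta)h_A-h_M-\delta b\bigr).$$
Call $A$ *light* if $G(\{0\})<0$. Points are light.

Active blocks are not light. Indeed, (1) gives $\sum T<3.67$, so for $M=\{0\}$ we have $\delta\int b\le1.08\,\delta\sum T<0.91$. On the other hand, $(1-\delta)\operatorname{per}A>1$ by the isoperimetric inequality.

If $A$ is not light, then by continuity some nonnegative multiple of any given origin-symmetric convex body has $G=0$. For $M=mB$, the bounds $\operatorname{per}A\le\pi$ and $b\ge0.46$ then give $m\le0.28$, as required above.

For a corner, let $\bar v$ and $\Delta v$ be the mean and the difference of the end values of $v$. Put $u=(\alpha-\pi/2)_+$ for closed corners and $u=0$ for open ones.

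**Lemma 5.** *If $A$ is not light and $G(M)=0$, then*
$$\kappa\Phi\ge\delta'\sum\Bigl(T\bar v^2-\frac{(\Delta v)^2}{4T}\Bigr)+|M|-\tfrac12\operatorname{per}M.\tag{3}$$
*If $A$ is light and $M=\{0\}$, then*
$$\kappa\Phi\ge\sum\Bigl(\delta\bigl(T+\tfrac13u^3\bigr)\bar v^2-\delta'\frac{(\Delta v)^2}{4T}\Bigr)-0.15.\tag{4}$$
*The sums run over the corners of $A$.*

*Proof.* An open corner contributes $T\bar v^2$ to $\mathcal A(v)$. A closed corner contributes $\tau\bar v^2-(\Delta v)^2/(4\tau)$. At an obtuse closed corner we have $\tau\ge T=1+u$ and
$$\tau-\frac{(\tau-1)^2}{2\tau}=1+\tan u\ge T+\tfrac13u^3.\tag{5}$$
Since $\bar v\ge0.46$, Lemma 4 and (5) show that $\tau\bar v^2$ minus the removed area is at least $(T+\frac13u^3)\bar v^2$.

As $M$ is symmetric and $h_A(\theta)+h_A(\theta+\pi)\le1$, we have $2\mathcal A(h_A,h_M)\le\frac12\operatorname{per}M$. With $f=h_A-h_M$, this gives
$$|A|\le\mathcal A(f)+\tfrac12\operatorname{per}M-|M|.$$
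Now use $h_A+b=f+v$ and the identity
$$\delta\mathcal A(f+v)-\mathcal A(f)=\delta'\mathcal A(v)-(1-\delta)\mathcal A(f-\delta'v).\tag{6}$$
The condition $G=0$ says that $\int(f-\delta'v)=0$. So Wirtinger's inequality gives (3).

For a point, (4) follows from $|Z|\ge\mathcal A(v)$. For any other light block, there is $\xi_*>1$ with $\int(\xi_*h_A-\delta'v)=0$. The function $\xi\mapsto\delta\mathcal A(\xi h_A+v)-\xi^2|A|$ is concave. It equals $\delta\mathcal A(v)$ at $0$, and by (6) it is at least $\delta'\mathcal A(v)$ at $\xi_*$. Its value at $1$ is at least the smaller of these, which gives (4). ∎

## 6. Prices and credits

Put
$$a=\frac{2q-\kappa-4\sqrt3\,q^2/\pi}{\kappa}\approx0.98440,\qquad p=a\Bigl(\frac23-\frac{\sqrt3}\pi\Bigr)\approx0.11354.$$
The *price* of a corner is
$$P=px+T(z+z')-0.85(z-z')^2.$$
Its *credit* $C$ is defined as follows.

- For an open corner, $C=0.054$.
- For the smallest, middle and largest corners of a thin triangle, $C=-0.054$, $0.054$ and $0$ respectively. Ties are broken arbitrarily.
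- For an ordinary corner, $C=3y\mu-3\mu^2-28.5\,d^2-0.058\,y^2$.

**Lemma 6.** *On every boundary walk, $\sum P\ge\sum C$.*

*Proof.* On a walk that is not a triangle, the mean price is at least $p\pi/6>0.054$. On a thin triangle both sums vanish.

Index the corners of an ordinary triangle by $i\in\mathbb Z/3$, so that block $i$ assigns $\mu_i-d_i$ to its link with block $i+1$. The shift of this link at block $i$ is $z_i=\mu_i-d_i-\mu_{i+1}-d_{i+1}$. The shifts of corner $i$ are $z_i$ and $-z_{i-1}$. Write $d_i=\bar d+d_i'$ with $\sum d_i'=0$.

We have $\sum x_i=0$, so $0\le\sum y_i=\sum c_i\le\frac{\sqrt3}4\|y\|^2$. By (2),
$$\begin{aligned}\sum T_i(z_i-z_{i-1})&=3\sum y_i\mu_i-\Bigl(\sum y_i\Bigr)\Bigl(\sum\mu_i\Bigr)+\sum y_i(d'_{i-1}-d'_{i+1})\\&\ge3\sum y_i\mu_i-0.024\|y\|^2-\sqrt3\,\|y\|\|d'\|\\&\ge3\sum y_i\mu_i-0.058\|y\|^2-22.5\|d'\|^2.\end{aligned}$$
Also $z_i+z_{i-1}=\mu_{i-1}-\mu_{i+1}-d_i'-4\bar d$, so
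$$\sum(z_i+z_{i-1})^2\le(\sqrt3\|\mu\|+\|d'\|)^2+48\bar d^2\le3.5\|\mu\|^2+7\|d'\|^2+48\bar d^2.$$
Combine the two estimates, using $\|d\|^2=\|d'\|^2+3\bar d^2$. ∎

Theorem 1 now reduces to the following statement about one block.

**Proposition 7.** *For every block, $M$ can be chosen so that $\Phi\ge\sum(P-C)$, summed over its corners.*

Sections 7–9 prove this in three cases. For each corner put
$$\ell=(z-z')^2\Bigl(\frac1{4T}-0.85\Bigr)_+.$$
Except at active blocks with $k=6$, ordinary corners satisfy $\ell\le0.00213(\frac1{4T}-0.85)_+\le0.02$. All corners that are not ordinary have $\ell=0$.

## 7. Light blocks

Take $M=\{0\}$. The block is inactive, so $\mu=d=0$ and $\bar z=(z+z')/2\le1/40$. We have $\bar v=\frac12+r_0\bar z$, $\delta/(4\kappa)>0.3358$, and $1.017<\delta r_0/\kappa<1.018$. Hence
$$\delta\bar v^2/\kappa\ge0.311+2\bar z.$$
Distribute the constant in (4) among the corners in proportion to their angles, noting that $0.15/(2\pi\kappa)<0.14$. This gives $\Phi\ge\sum(P+R)$ with $R$ as below. We check that $R\ge-C$ at each corner.

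For an open corner, $\bar z=0$ and $T\ge0.7\alpha-0.1571$. So
$$R=0.3358T-0.14\alpha-px\ge0.066-0.0185\alpha>-0.054.$$

For a closed corner, substituting $x=\frac32(y-c)$ gives
$$R=0.311T-0.14\alpha-px+0.09u^3-\ell\ \ge\ 0.032-0.07y+0.38c+0.09u^3-\ell.$$

If $T\le1$, then $0.38c\ge0.058y^2$. Also $0.032-0.07y\ge\ell$, because $\ell\le0.02$ and $\ell=0$ for $y\ge0$. Thus $R\ge0.058y^2$.

If $T>1$, then $y=1-t+u$ and $c=1-t-\pi/9+u/3$. So
$$R-0.058y^2\ge0.019-0.058u^2+0.09u^3>0.$$

Finally, if $T<1/40$, then $\ell=0$ and $R\ge0.032+0.07\cdot0.55>0.054$. This proves Proposition 7 for light blocks.

## 8. The remaining inactive blocks, and active blocks with $k=5,7$

Choose $M=mB$ with $G=0$. Put $r=\frac12+m$ and $\sigma=\sum T=2\sqrt3+s$. In (3), use $\bar v^2\ge2r_0\bar v-r_0^2$ to get
$$\kappa\Phi\ge(2qr-\kappa)\sigma+\pi(1-r)^2-\frac\pi4+\kappa\sum\Bigl(T(z+z')-\frac{(z-z')^2}{4T}\Bigr).$$
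Minimizing over $r$, the terms before the sum are at least
$$(2q-\kappa)\sigma-\frac{q^2\sigma^2}\pi-\frac\pi4\ge\kappa\,(-0.054+as-0.095s^2).$$
The constant and quadratic coefficients, before rounding, are approximately $-0.05366$ and $-0.09474$.

Let $e=T-\sqrt3\alpha/\pi$. Then $s=\sum e$ and $ae=px+ac$. By Cauchy–Schwarz, $s^2\le2\pi\sum e^2/\alpha$. Therefore
$$\Phi\ge\sum P-0.054+\sum(g-\ell),\qquad g=ac-0.6\,e^2/\alpha.\tag{7}$$

**Lemma 8.** *Every corner has $g\ge0$. In a thin triangle, the smallest corner has $g\ge0.108$ and the largest has $g\ge0.054$. For the blocks of this section, every ordinary corner satisfies*
$$g-\ell\ge0.058y^2+\min(0.304y^2,\,0.054).$$

*Proof.* We have $e=\varrho y+(1-\varrho)c$, where $\varrho=1-3\sqrt3/(2\pi)\approx0.17301$. Consider closed corners first.

*Case $t\le T\le1$.* Here $\ell=0$ and $0\le e\le y(0.1731+0.3582y)$. Concavity of the arctangent gives $\alpha\ge\pi/3+1.2388y$. The resulting upper bound for $e^2/(\alpha y^2)$ increases with $y$ and is below $0.0671$ at $T=1$. Since $c\ge0.4119y^2$, we get $g\ge0.365y^2$.

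*Case $T>1$.* With derivatives in $\alpha$, one always has $(e^2/\alpha)'\le e'^2$. Thus
$$g'\ge a/3-0.6(1-\sqrt3/\pi)^2>0.2.$$
Since $y'=1$ and $y<2$, the quantity $g-0.058y^2$ is at least its value at $T=1$, which exceeds $0.054$.

The largest corner of a thin triangle has $T>0.975$. These two cases therefore give it $g\ge0.054$.

*Case $T\le t$.* The function $e$ is convex in $\alpha$ and vanishes at $T=0$ and $T=t$. Also, $c/y^2$ is at least its value at $T=0$. Hence $\varrho yT/t\le e\le0$, so $|e|\le0.3T|y|$. With $\alpha\ge1.8T$, this gives
$$g\ge0.984c-0.03Ty^2\ge0.$$
There are three ranges.

- For $0.155\le T\le t$, we get $g\ge0.372y^2$. The bound $0.00213(\frac1{4T}-0.85)_+$ for $\ell$ is convex and vanishes for $T\ge0.295$. On $[0.155,0.295]$ it lies below the tangent to $0.01y^2$ at $T=0.155$, as one checks at the endpoints. So $g-\ell\ge0.362y^2$.
- For $0.025\le T\le0.155$, convexity gives $c\ge0.0707+0.3(0.155-T)$. Hence $g-\ell-0.058y^2$ is at least
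$$0.984\bigl(0.0707+0.3(0.155-T)\bigr)-0.063y^2-0.00213\Bigl(\frac1{4T}-0.85\Bigr).$$
This is concave in $T$ and exceeds $0.056$ at both endpoints.
- For $T<0.025$, we have $c>0.112$, so $g>0.108$.

For open corners, $g\ge0$ follows from the cases above while $T\le\sqrt{2/5}$. Beyond that, $g'\ge a/30-0.6(0.7-\sqrt3/\pi)^2>0$. ∎

By (7), it remains to show that $S:=\sum(g-\ell+C)\ge0.054$.

**Inactive blocks.** All terms of $S$ are nonnegative. A corner that is not ordinary contributes at least $0.054$. If all corners are ordinary, then $\|y\|^2\ge0.178$, and $0.304\cdot0.178>0.054$.

**Active blocks.** Lemma 8 gives $S\ge0.303\|y\|^2+3\mu\sum y-3k\mu^2$.

If $k=5$, then (1) gives $\sum y\ge2\pi/9$, so $\|y\|^2>0.097$. Thus $S>0.029+0.030$.

If $k=7$, then (1) gives $-\sum y\ge2\pi/9-\frac{\sqrt3}4\|y\|^2$. Together with $(\sum y)^2\le7\|y\|^2$, this forces $\|y\|^2>0.06$. Thus
$$S\ge0.27\|y\|^2+\frac\pi{60}-\frac{21}{1600}>0.055.$$

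## 9. Active blocks with $k=6$

This is the case in which Croft's construction gives equality. Put
$$s=\sum y=\sum c,\qquad\sigma=2\sqrt3+s,\qquad l_j=T_{j-1}+T_j,\qquad V=\sum(l_j-\sigma/3)^2.$$
Since $\sum y\ge0$, a negative $y_j$ has $y_j^2\le\frac56\|y\|^2$. So every $T_j$ lies in $[0.192,1]$, and
$$0.403\|y\|^2\le s<0.0771,\qquad V\le\|y\|^2+2\|\hat y\|^2\le3\|y\|^2.\tag{8}$$
The bound on $V$ holds because adding neighbouring entries multiplies the squared norms of the Fourier components of frequencies $\pm1,\pm2,3$ by $3,1,0$ respectively.

### Choice of $M$

Let $M_0$ be the regular hexagon of side $m_0$ centred at the origin, with each side replaced by an outward circular arc of radius $\frac12$. From $\beta+\sin\beta=\pi/6$ one finds
$$\operatorname{per}M_0=4\sqrt3\,q,\qquad|M_0|=2\sqrt3\,q\,(\tfrac12-m_0)\approx0.18947.\tag{9}$$
The support function of $M_0$ has period $\pi/3$. With a vertex in direction $0$, it equals $m_0\cos\theta$ for $|\theta|\le\beta$, and $\frac12-\sin\beta\cos(\theta-\frac\pi6)$ for $\beta\le\theta\le\frac\pi3-\beta$.

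Let $\theta_j$ be the link directions, in counterclockwise order. For a given rotation of $M_0$, put
$$\vartheta_j=\frac{m_0-h_{M_0}(\theta_j)}{r_0},\qquad D=\sum l_j\vartheta_j.$$
The range, Lipschitz constant and periodicity of the support function give
$$0\le\vartheta_j\le0.0233,\qquad|\vartheta_{j+1}-\vartheta_j|\le0.08845\,|x_j|.\tag{10}$$

**Lemma 9.** *For some rotation of $M_0$, $D\le0.521s+0.0745V$.*

*Proof.* Put $\omega=e^{i\pi/3}$, $E_n=\sum_jl_je^{i\theta_j}\omega^{-nj}$ and $J=|E_1|$. Choose $\theta^*$ with $\sum l_j\cos(\theta_j-\theta^*-j\pi/3)=J$, and place a vertex of $M_0$ in direction $\theta^*$. Then $h_{M_0}(\theta_j)\ge m_0\cos(\theta_j-\theta^*-j\pi/3)$. Since $m_0/r_0<0.34$, we get $D\le0.34(2\sigma-J)$.

The hexagon circumscribed about the unit circle with normals $\theta_j$ has sides $l_j$ and area $\sigma$. The shoelace formula in Fourier coordinates and Parseval's identity give
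$$24\sigma=\sum_{n=1}^5\cot\frac{n\pi}6\,|E_n|^2\le\sqrt3J^2+\frac{6\sum l_j^2-J^2}{\sqrt3}.$$
Therefore
$$J^2\ge12\sqrt3\,\sigma-3\sum l_j^2=48+4\sqrt3s-2s^2-3V.$$
By (8), $J>6.811$. Hence
$$2\sigma-J=\frac{4\sigma^2-J^2}{2\sigma+J}\le\frac{12\sqrt3s+6s^2+3V}{13.739+2s}\le1.53s+0.219V.\qquad∎$$

Fix this rotation, and take $M=\lambda M_0$ with $G=0$. Then
$$4\sqrt3q\lambda\le(1-\delta)\pi-0.92\,\delta\sigma,$$
so $\lambda\le1.083$. Writing $\eta=\lambda-1$, we have
$$v(\theta_j)=r_0+m_0\eta+r_0(z_j-\lambda\vartheta_j).$$
We now estimate the two parts of (3).

### The terms with $\bar v$ and $M$

Using $\bar v^2\ge2r_0\bar v-r_0^2$ and (9), we obtain
$$\delta'\sum T\bar v^2+|M|-\tfrac12\operatorname{per}M\ \ge\ \kappa\Bigl(s-D+\sum T(z+z')\Bigr)+\kappa\eta\Bigl(\frac{2m_0}{r_0}s-D\Bigr)+|M_0|\eta^2.$$
The constant terms cancel exactly here, by the choice of $\delta$.

By (8) and Lemma 9, $0\le D\le1.08s$. So $|2m_0s/r_0-D|\le0.68s$. Minimizing over $\eta$, the last two terms sum to at least
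$$-\frac{\kappa^2(0.68s)^2}{4|M_0|}\ge-0.009\,\kappa s.$$

### The terms with $\Delta v$

At corner $j$, put $W=|z-z'|\le0.0672$ and $U=\lambda|\vartheta_{j+1}-\vartheta_j|$. Then $|\Delta v|\le r_0(W+U)$, and (10) gives $U\le\min(0.0958|x|,\,0.0253)$. We claim that
$$\frac{(W+U)^2}{4T}-0.85W^2\le0.052\,y^2.\tag{11}$$

For $T\ge0.41$, maximizing over $W$ bounds the left side by $2.158U^2$. Concavity of the arctangent gives $|x|\le1.608|y|$ in this range, and (11) follows.

For $0.192\le T\le0.41$, comparison with $T=0.41$ bounds the left side by
$$2.158\cdot0.0253^2+\Bigl(\frac1{4T}-\frac1{1.64}\Bigr)0.0925^2\le\frac{0.00214}T-0.0038.$$
The cubic $T\bigl(0.052(T-t)^2+0.0038\bigr)$ exceeds $0.00214$ at both endpoints, and its only critical point in the interval is a maximum. This proves (11).

### Conclusion

Insert both estimates into (3). Using $\sum x=0$, Lemma 9 and (8), we get
$$\begin{aligned}\Phi-\sum P&\ge0.47s-0.0745V-0.052\|y\|^2\\&\ge0.062\|y\|^2-0.149\|\hat y\|^2.\end{aligned}$$
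The definition of the numbers $\zeta_j$ gives
$$\sum C=\Bigl(\frac9{40}-\frac{27}{1600}-\frac{85.5}{1600}\Bigr)\|\hat y\|^2-0.058\|y\|^2\ge0.154\|\hat y\|^2-0.058\|y\|^2.$$
Adding these shows that $\Phi-\sum(P-C)\ge0$, which completes the proof of Proposition 7.

Summing over all blocks and applying Lemma 6 gives $\sum\Phi\ge0$. By Lemma 4,
$$\sum w\le\delta\sum|Z'|\le\delta\,|Q+0.65B|.$$
Croft's construction gives the matching lower bound on the density. This proves Theorem 1. ∎

## References

1. G. Ambrus, A. Csiszárik, M. Matolcsi, D. Varga, P. Zsámboki, *The density of planar sets avoiding unit distances*, Math. Program. 207 (2024), 303–327.
2. H. F. Blichfeldt, *The minimum value of quadratic forms, and the closest packing of spheres*, Math. Ann. 101 (1929), 605–608.
3. H. T. Croft, *Incidence incidents*, Eureka 30 (1967), 22–26.
4. J. Davies, *Colouring Euclidean spaces*, arXiv:2612.00608.
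5. J. Davies, *Measurable obstructions for unmeasurable colourings*, arXiv:2610.12301.
6. Á. Dúcz, D. Varga, *A unit-distance graph in the plane with independence ratio below 1/4*, arXiv:2606.28157.
7. L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum*, 2nd ed., Springer, 1972.
8. T. C. Hales, *The honeycomb conjecture*, Discrete Comput. Geom. 25 (2001), 1–22.
9. I. Hoffman, *An upper bound of $(3\sqrt3/2+o(1))^d$ for the chromatic number of Euclidean space*, preprint, 2026, doi:10.5281/zenodo.22838283.
10. G. A. Kabatiansky, V. I. Levenshtein, *Bounds for packings on a sphere and in space*, Problems Inform. Transmission 14 (1978), 1–17.
11. T. Keleti, M. Matolcsi, F. M. de Oliveira Filho, I. Z. Ruzsa, *Better bounds for planar sets avoiding unit distances*, Discrete Comput. Geom. 55 (2016), 642–661; arXiv:1501.00168.
12. R. A. Rankin, *The closest packing of spherical caps in $n$ dimensions*, Proc. Glasgow Math. Assoc. 2 (1955), 139–144.
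13. H. Ruhland, *No new lower bound for the density of planar sets avoiding unit distances*, arXiv:2408.10076.
14. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
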